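\documentclass[leqno]{amsart}
\usepackage{amssymb}
\newcommand{\GG}{\mathcal G}
\newcommand{\bG}{\overline{\mathcal G}}
\newcommand{\YY}{\mathcal Y}
\newcommand{\BB}{\mathcal B}
\newcommand{\A}{\mathbb A}
\newcommand{\vp}{\varpi}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ca}{\check\alpha}
\newcommand{\com}{\check\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\ul}{\underline}
\newcommand{\Omin}{\overline{\mathcal O}_{\min}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{corollaryB}{Corollary B}
\newtheorem*{theoremC}{Theorem C}

\begin{document}

\title{The singularities of affine Grassmannians in mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

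\begin{abstract}
We prove Zhu's conjecture that every minimal degeneration singularity in a Witt vector affine Grassmannian is perfectly smoothly equivalent to its counterpart in equal characteristic. This holds for all split groups and all primes, with explicit local models. For non-minimal degenerations the statement is false: the singularities in the affine Grassmannian of $SL_3$ determine the local field.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{} Following the work of H.~Kraft and C.~Procesi on nilpotent cones \cite{KP}, A.~Malkin, V.~Ostrik and M.~Vybornov \cite{MOV} studied the Schubert varieties $\bG_\mu$ of an affine Grassmannian in characteristic $0$ along the maximal orbits $\GG_\la$ of their boundaries. Such a pair is a \emph{minimal degeneration}, written $\mu\leadsto\la$. They found Kleinian singularities of type $A$, closures of minimal nilpotent orbits, and three further types which they named $ac_n$, $ag_2$ and $cg_2$.

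\subsection{} Let $k$ be an algebraically closed field of characteristic $p>0$, and let $O$ be any complete discrete valuation ring with residue field $k$ and uniformizer $\vp$. By X.~Zhu \cite{Zhu} and B.~Bhatt and P.~Scholze \cite{BS}, a split reductive group $G$ over $O$ has an affine Grassmannian whose Schubert varieties are perfections of projective varieties. Zhu conjectured \cite[Appendix B]{Zhu} that a minimal degeneration in mixed characteristic is perfectly smoothly equivalent to the same minimal degeneration for $k[[t]]$. We prove this conjecture.

\begin{theoremA}
Let $\mu\leadsto\la$ be a minimal degeneration and let $J$ be the support of $\mu-\la$ in the Dynkin diagram. For every $p$ and every $O$, the singularity of $\bG_\mu$ along $\GG_\la$ is perfectly smoothly equivalent to the vertex of the perfection of
\begin{enumerate}
\item the surface $xy=z^{\langle\al,\mu\rangle}$, if $\mu-\la$ is a simple coroot $\ca$;
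\item the minimal nilpotent orbit closure of type $J$, if $\la$ vanishes on $J$;
\item $Z(n,2,1)$, $Z(2,3,1)$, $Z(2,3,0)$ in the remaining cases $ac_n$, $ag_2$, $cg_2$ respectively.
\end{enumerate}
Here
$$Z(n,m,N)=\{(v,w,s,t)\in\A^n\times\A^n\times\A^2 : st=\langle v,w\rangle^N\}/\!/\mathbb G_m ,$$
where $\mathbb G_m$ acts with weights $(1,-1,-m,m)$.
\end{theoremA}

\subsection{} In characteristic $0$ the smooth locus of $\bG_\mu$ is $\GG_\mu$, by S.~Evens and I.~Mirkovi\'c \cite{EM}. For perfect schemes this has exceptions, and Theorem A finds all of them.

\begin{corollaryB}
The perfectly smooth locus of $\bG_\mu$ is larger than $\GG_\mu$ if and only if some minimal degeneration $\mu\leadsto\la$ is Kleinian of type $A_{p^i-1}$, or is minimal of type $C_n$ with $p=2$, or is of type $cg_2$ with $p=3$.
\end{corollaryB}

\subsection{} The local intersection cohomology of $\bG_\mu$ never depends on $O$, so one may hope that Theorem A extends to all pairs $\la\le\mu$. The opposite is true.

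\begin{theoremC}
Let $G=SL_3$ and $\mu=(d,0,-d)$, where $d\ge2$ is not a power of $p$. If the singularities of $\bG_\mu$ at the base point, formed over $O$ and over $O'$, are perfectly smoothly equivalent, then the rings $O/\vp^d$ and $O'/\vp'^d$ are isomorphic.
\end{theoremC}

For example, when $p$ is odd, the $8$-dimensional singularity with $d=2$ distinguishes the Witt vectors of $k$ from $k[[t]]$. By Krasner's lemma, the whole sequence of these singularities determines $O$. They occur for every simple group not of type $A_1$, $C_2$ or $G_2$, by Theorem \ref{levi}.

\subsection{} Zhu \cite{Zhu} treated the first singular Schubert variety of $GL_2$, and carried over the resolution of the quasi-minuscule Schubert variety from \cite{NP}. Isomorphisms between Schubert varieties for different rings $O$ are known when $\mu$ is small compared with the ramification index, or when the two rings agree to high order \cite{AGLR,Ba,BI}; see also \cite{CL}. These results do not apply to a fixed $O$ and large $\mu$. Slices in equal positive characteristic are studied in \cite{BR}. Over $\mathbb C$, descriptions of $ac_n$, $ag_2$, $cg_2$ by abelian gauge theories are discussed in \cite{BGHSZ,Be}.

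The arguments of \cite{MOV} use the group $G(k[t^{-1}])$ and loop rotation. Neither exists in mixed characteristic, and perfect schemes have no tangent spaces with which to test smoothness. We keep the plan of \cite{MOV}, namely reduction to a Levi subgroup followed by Stembridge's list. The reduction now rests on a $K$-theoretic d\'evissage theorem of B.~Antieau, A.~Mathew and M.~Morrow \cite{AMM}. Slices are replaced by a parametrization of loops through Teichm\"uller lifts, suggested by tilting. It is cut down to finite dimension in the manner of the change of variables formula of \cite{DL}.

\subsection{} Section 2 fixes conventions, and Section 3 contains the Levi Lemma. In Section 4 we recall Stembridge's list and treat the minimal orbits. The other cases of Theorem A are proved together in Section 5. Corollary B and Theorem C are proved in Sections 6 and 7.

\section{Preliminaries}

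\subsection{Notation}
All $k$-algebras and $k$-schemes are perfect, and we omit perfection from the notation. A \emph{variety} is the perfection of a separated $k$-scheme of finite type. A morphism is \emph{smooth} if, \'etale locally, it is an \'etale map followed by a projection $X\times\A^r\to X$. Pointed varieties are \emph{equivalent}, $(X,x)\sim(X',x')$, if a third pointed variety maps smoothly to both. This is the relation called perfect smooth equivalence above.

We call $X'\to X$ \emph{stably smooth} if, locally on $X'$, the map $X'\times\A^a\to X$ is smooth for some $a$. Such maps are closed under composition, and each point of $X'$ is equivalent to its image.

Let $\mathbf W(R)$ denote the $p$-typical Witt vectors. Put $W(R)=\mathbf W(R)\otimes_{\mathbf W(k)}O$ in mixed characteristic, and $W(R)=R[[\vp]]$ otherwise. Each $a\in W(R)$ is uniquely $\sum[a_i]\vp^i$, where $[\,\cdot\,]$ is the Teichm\"uller lift. The subscript $0$ denotes reduction modulo $\vp$. Matrices and tensors are lifted entry by entry. We regard $W$ and $W_j=W/\vp^j\simeq\A^j$ as ring schemes.

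\subsection{}\label{facts}
We use two facts from \cite[Lemma 3.8, Theorem 4.1]{BS}.
\begin{enumerate}
\item[(i)] A universal homeomorphism of perfect schemes is an isomorphism. Hence, by Zariski's main theorem, a dominant injective map of irreducible varieties with normal target is an open embedding.
\item[(ii)] Functions and vector bundles on perfect schemes satisfy $v$-descent, and $H^1_v(T,\mathcal O)=0$ for affine $T$.
\end{enumerate}
A surjective universally open map of varieties is a $v$-cover.

\subsection{Affine Grassmannians}
Let $LG(R)=G(W(R)[1/\vp])$ and $K(R)=G(W(R))$. For a dominant coweight $\mu$, let $\GG_\mu\subset LG/K$ be the $K$-orbit of $\vp^\mu$. Its closure $\bG_\mu=\bigcup_{\la\le\mu}\GG_\la$ is an irreducible projective variety of dimension $\langle2\rho,\mu\rangle$ \cite{Zhu,BS}. It is normal \cite[Proposition 3.7]{AGLR}. By \ref{facts}(i), it does not change when $G$ is replaced by its adjoint group. We write $\al_i,\ca_i,\com_i$ for the simple roots, simple coroots and fundamental coweights.

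\subsection{The model singularities}\label{models}
For $G$ simple and simply connected with highest root $\theta$, let $\Omin=G_k\cdot\mathfrak g_\theta\subset\mathfrak g=\operatorname{Lie}G_k$.

The variety $Z=Z(n,m,N)$ is irreducible. It is embedded in an affine space by the invariants
$$Q=vw^{\mathsf T},\qquad x=s\,v^{\otimes m},\qquad y=t\,w^{\otimes m}.$$
With $z=\tr Q$, they satisfy
\begin{equation}\label{rel}
x\otimes y=z^NQ^{\otimes m},\qquad\text{and hence}\qquad\langle x,y\rangle=z^{N+m}.
\end{equation}
The group $\mathbb G_m$ acts on $Z$ by $(Q,x,y)\mapsto(Q,\tau x,\tau^{-1}y)$. It acts simply transitively on the fibre over any rank one matrix $Q$ with $z\ne0$. Note that $Z(1,0,N)$ is the surface $xy=z^N$, and that $Z(n,m,0)=\A^{2n}/\boldsymbol\mu_m$.

\section{The Levi Lemma}

\subsection{} For a $W(R)$-module $M$, let $\ul M$ be the functor $R'\mapsto M\otimes_{W(R)}W(R')$ on $R$-algebras. In such a family the group $O/\vp^2$ may degenerate to $k^2$, and in mixed characteristic there are no evident coordinates on $\ul M$. They appear after stabilization.

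\begin{lemma}\label{lattice}
Let $\operatorname{Spec}R$ be a variety, let $\Lambda'\subset\Lambda$ be finite free $W(R)$-modules with $\Lambda'[1/\vp]=\Lambda[1/\vp]$, and let $M=\Lambda/\Lambda'$. Then $\ul M$ is an affine variety, and for some $a$ the $R$-scheme $\ul M\times\A^a$ is the total space of a vector bundle. In particular $\ul M$ is stably smooth over $R$.
\end{lemma}

\begin{proof}
In equal characteristic $M$ is a finite projective $R$-module. In mixed characteristic we restrict scalars to $\mathbf W(R)$. Then $M$ lies in the exact category $\mathcal H$ of $p$-power torsion modules $P_0/P_1$ with $P_0,P_1$ finite projective. These resolutions remain exact after base change, because $\mathbf W(R')$ has no $p$-torsion. So do all exact sequences in $\mathcal H$. If $p^h$ kills $M\in\mathcal H$, then $\ul M$ is the kernel of $\ul{P_1/p^h}\to\ul{P_0/p^h}$, so it is an affine variety.

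Let $0\to M'\to M\to M''\to0$ be exact in $\mathcal H$. The map $\ul M\to\ul{M''}$ is onto on $R'$-points for every $R'$, and its target is affine. It therefore has a section, and
\begin{equation}\label{split}
\ul M\simeq\ul{M'}\times_R\ul{M''}\quad\text{as $R$-schemes.}
\end{equation}
Thus $M\mapsto\ul M$ induces a homomorphism from $K_0(\mathcal H)$ to the group completion of the monoid of isomorphism classes of the $R$-schemes $\ul M$.

The group $K_0(\mathcal H)$ is $K_0$ of the perfect complexes of $\mathbf W(R)$-modules supported on $p=0$ \cite[5.7]{TT}. By \cite[Proposition 5.5]{AMM}, for every perfect $R$ the natural map from $K_0(R)$ to this group is an isomorphism. So $[M\oplus R^i]=[E]$ for some $i$ and some finite projective $R$-module $E$. Hence
$$\ul M\times\A^i\times_R\ul{M_1}\simeq\ul E\times_R\ul{M_1}$$
for some $M_1\in\mathcal H$. Choose a surjection $(\mathbf W(R)/p^h)^r\to M_1$. Its kernel $M_2$ lies in $\mathcal H$, and $\ul{M_1}\times_R\ul{M_2}\simeq\A^{hr}_R$ by (\ref{split}). Now multiply both sides by $\ul{M_2}$.
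\end{proof}

\begin{theorem}[Levi Lemma]\label{levi}
Let $L\subset G$ be a standard Levi subgroup, and let $\la\le\mu$ be dominant coweights with $\mu-\la$ in the coroot lattice of $L$. Let $\bG^L_\mu$ be the Schubert variety for $L$. Then $(\bG_\mu,\vp^\la)\sim(\bG^L_\mu,\vp^\la)$.
\end{theorem}

\begin{proof}
Let $LU$ be the standard parabolic subgroup. \'Etale locally on $\bG^L_\mu$, represent the universal point by a loop $\gamma$ in $L$. We have $\gamma U(W)\gamma^{-1}\subset U(W)$: the condition is closed, and it holds on the open orbit because $\mu$ is dominant. The quotients $U(W)/\gamma U(W)\gamma^{-1}$ do not depend on the choice of $\gamma$, and they glue to a sheaf $E\to\bG^L_\mu$.

The \emph{level} of a root is the sum of its coefficients at the simple roots outside $L$. It defines a filtration $U=U_1\supset U_2\supset\cdots$ whose quotients $V_i$ are linear representations of $L$. Put $M_i=V_i(W)/\gamma V_i(W)$. As $\ul{M_i}$ is affine, the map $U_i(W)\to\ul{M_i}$ has a section $\sigma_i$. The map $(v_i)\mapsto\sigma_1(v_1)\sigma_2(v_2)\cdots$ identifies $E$ locally with $\prod\ul{M_i}$. By Lemma \ref{lattice}, $E$ is affine and stably smooth over $\bG^L_\mu$. Its fibres are affine spaces of dimension $\langle2\rho-2\rho_L,\mu\rangle$. So $E$ is an irreducible variety of dimension $\langle2\rho,\mu\rangle$.

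The map $E\to\bG_\mu$, $(u,\gamma)\mapsto u\gamma K$, is injective, since an element of $LU$ lies in $G(O)$ only if both of its factors are integral. It is dominant by dimension, and so it is an open embedding by \ref{facts}(i). The point $(1,\vp^\la)$ of $E$ gives the equivalence.
\end{proof}

\section{Minimal degenerations of coweights}

\subsection{}\label{list} By Theorem \ref{levi}, it suffices to prove Theorem A when $G$ is simple and $J$ is its whole diagram. By J.~Stembridge \cite[Theorem 2.8]{St}, see also \cite[Section 4]{MOV}, either $\la=0$ and $\mu=\check\theta$, or
\begin{equation}\label{family}
\la=l\,\com_n,\qquad\mu=\la+\ca_1+\dots+\ca_n ,
\end{equation}
with the following data. The diagram is a chain and $\al_n$ is long. We put $m=-\langle\al_n,\ca_{n-1}\rangle$, with $m=0$ if $n=1$, and $N=\langle\al_n,\mu\rangle=l+2-m$.
$$
\begin{array}{l|cccc}
 & G & m & l & N\\ \hline
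\text{Kleinian} & A_1 & 0 & \ge0 & l+2\\
ac_n & C_n & 2 & 1 & 1\\
ag_2 & G_2 & 3 & 2 & 1\\
cg_2 & G_2 & 3 & 1 & 0
\end{array}
$$

\begin{lemma}\label{minimal}
The base point $o$ of $\bG_{\check\theta}$ has an open neighbourhood isomorphic to $\Omin$.
\end{lemma}

\begin{proof}
We use the resolution of \cite{NP} and \cite[Section 2.2]{Zhu}. Let $P_\theta\subset G_k$ be the stabilizer of $\mathfrak g_\theta$, and let $K_\theta\subset K$ be its preimage. The stabilizer of $\vp^{-\check\theta}$ in $K$ lies in $K_\theta$. The resulting map $\GG_{\check\theta}\to G_k/P_\theta$ is a torsor under the ample line bundle $\mathcal L$ of weight $-\theta$: its fibres are orbits of the first congruence subgroup, and $-\theta$ is the only root whose pairing with $-\check\theta$ exceeds $1$. The closure of the fibre through $\vp^{-\check\theta}$ is the Schubert curve $C\simeq\mathbb P^1$, obtained by adding $o$. So $K\times^{K_\theta}C\to\bG_{\check\theta}$ is proper, contracts the section at infinity to $o$, and is bijective elsewhere.

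On the perfection, $H^1(\mathcal L)=\varinjlim H^1(G_k/P_\theta,\mathcal L^{p^i})=0$ by Serre vanishing. Hence the torsor has a section. Removing this section leaves the total space of $\mathcal L^{-1}=G_k\times^{P_\theta}\mathfrak g_\theta$. This space maps properly onto an open neighbourhood of $o$, and also onto $\Omin$, with the same fibres. Its image in the product is isomorphic to both by \ref{facts}(i).
\end{proof}

\section{Kleinian and quasi-minimal singularities}

The next result completes the proof of Theorem A.

\begin{theorem}\label{main}
Let $G$ be of type $A_1$, $C_n$ or $G_2$, and let $\la,\mu$ be as in (\ref{family}) with $l,N\ge0$. Then $(\bG_\mu,\vp^\la)\sim(Z(n,m,N),0)$.
\end{theorem}

We construct a map from an infinite dimensional space $P$ over $Z=Z(n,m,N)$ to the loop group. After computing its fibres and its Jacobian, we show that a truncation of $P$ is stably smooth over $\bG_\mu$.

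\subsection{The groups}
Take $G$ simply connected. Let $H$ be the Levi subgroup with simple roots $\al_1,\dots,\al_{n-1}$, and let $U^\pm$ be the unipotent radicals of the two parabolic subgroups with Levi $H$. The basis $\ep_i=\ca_i+\dots+\ca_n$ of the coroot lattice identifies $H$ with $GL_n$. We also write $\ep_i$ for the standard basis vectors. The level one quotient of $U^+$ is the module of symmetric tensors of degree $m$, twisted by $\det^{2-m}$, and $\ep_n^{\otimes m}$ has weight $\al_n$. The group $H$ acts on the top exterior power of $\operatorname{Lie}U^+$ by $\det^{n+1}$, because $\langle2\rho-2\rho_H,\ca_n\rangle=n+1$.

Let $\mathcal C$ be the Veronese cone of tensors $s\,v^{\otimes m}$, over $\mathbb Z$. The $H$-conjugates of the root subgroup of $\al_n$ form the line bundle $\mathcal O(-m)$ on $\mathbb P^{n-1}$, and the affinization of this bundle is $\mathcal C$. We obtain an $H$-equivariant map $e_+:\mathcal C\to U^+$, and dually a map $e_-:\mathcal C\to U^-$, such that $s\mapsto e_\pm(s\ep_n^{\otimes m})$ are the standard root subgroups of $\pm\al_n$. These maps are additive on lines, and the level one part of $e_\pm(x)$ is $x$.

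Put $K'=\vp^\la K\vp^{-\la}$, and let $K'_b$ be its congruence subgroups. Let $\YY\subset LG$ be the closure of $K\vp^{\ep_1}K'$. The map $g\mapsto g\vp^\la$ identifies $(\YY/K',1)$ with $(\bG_\mu,\vp^\la)$. The variety $\YY_b=\YY/K'_b$ is smooth over $\bG_\mu$, irreducible and normal.

\subsection{The parametrization}
Consider tuples
$$(Q,x,y)\in Z,\quad C\in GL_n(W),\quad u\in1+\vp W,\quad u_+\in U^+(W),\quad u_-\in\vp^\la U^-(W)\vp^{-\la}.$$
Define $\tilde Q$, $\delta$ and $e$ by
$$\tilde Q=C^{-1}[C_0Q],\qquad\delta=\vp+\tr\tilde Q=[z]+\vp e .$$
Let $P$ be the scheme of tuples for which $e$ is a unit. On $P$ put
$$\tilde x=u\,(C^{-1})^{\otimes m}[C_0^{\otimes m}x],\qquad\tilde y=c\,u^{-1}[y],\qquad c=(-1)^{l+1}e^{-N}.$$
Teichm\"uller lifts preserve equalities between monomials. Hence the $2\times2$ minors of $\tilde Q$ vanish, $\tilde x$ and $\tilde y$ lie in $\mathcal C$, and
\begin{equation}\label{lift}
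\tilde x\otimes\tilde y=c\,[z]^N\tilde Q^{\otimes m}.
\end{equation}
We set
\begin{equation}\label{g}
g=u_+\;e_+\!\Big(\frac{\tilde x}{\delta}\Big)\Big(1-\frac{\tilde Q}{\delta}\Big)e_-\!\Big(\frac{\tilde y}{\vp^l\delta}\Big)\,u_-\,C^{-1}.
\end{equation}
Since $(\vp+\tilde Q)(\delta-\tilde Q)=\vp\delta$, the $H$-component of $g\in U^+HU^-$ is
\begin{equation}\label{B}
\vp B^{-1},\quad\text{where}\quad B=\vp C+[C_0Q],\qquad\det B=\vp^{n-1}\delta\det C .
\end{equation}

The residue $e_0$ depends only on $Q$ and on $C$ modulo $\vp^2$. Let $S\subset Z\times GL_n(W_2)$ be the irreducible affine open set where $e_0\neq0$. Then $P=S\times W^r$ with $r=\dim G+1$. The coordinates $\xi_1,\dots,\xi_r$ are the entries of $(C-[C_0]-\vp[C_1])/\vp^2$, the element $(u-1)/\vp$, and the root coordinates of $u_+$ and $\vp^{-\la}u_-\vp^\la$. The quantities $\tilde Q,\delta,e^{\pm1},\tilde x,\tilde y$ have entries in the domain
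$$A=W(k[S])\langle\xi_1,\dots,\xi_r\rangle ,$$
the $\vp$-adic completion of the polynomial ring. An $R$-point of $P$ gives a homomorphism $A\to W(R)$. The \emph{origin} of $P$ is the point where $Q,x,y$ are $0$ and $C,u,u_\pm$ are $1$. There $e=1$ and $g=1$.

\begin{lemma}\label{regular}
We have $g\in G(A[1/\vp])$, and $g$ defines a dominant map $P\to\YY$. Moreover, $\delta$ and the entries of $\tilde x$ generate the unit ideal of $A[1/\vp]$.
\end{lemma}

\begin{proof}
Localize $A[1/\vp]$ at a prime containing $\delta$. Then $\tr\tilde Q=\delta-\vp$ and $[z]=\delta-\vp e$ are units, and $\tilde Q/\tr\tilde Q$ is an idempotent of rank one. Conjugating the three middle factors of (\ref{g}) by an element of $SL_n$, we may assume $\tilde Q=(\delta-\vp)\ep_n\ep_n^{\mathsf T}$. By (\ref{lift}), $\tilde x=s\ep_n^{\otimes m}$ and $\tilde y=t\ep_n^{\otimes m}$, where $s,t$ are units and
$$st=c\,[z]^N(\delta-\vp)^m\equiv-\vp^{l+2}\pmod\delta .$$
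This proves the last assertion. The three middle factors now lie in the $SL_2$ of $\al_n$, and their product is
$$\begin{pmatrix}(\vp^{l+2}+st)/(\vp^{l+1}\delta)&s/\vp\\ t/\vp^{l+1}&\delta/\vp\end{pmatrix}.$$
So $g$ has no pole along $\delta$.

At a $k$-point with $z\ne0$, the element $\delta$ is a unit. By (\ref{B}) we then have $\vp B^{-1}\in H(O)\vp^{\ep_1}H(O)$, and $g$ lies in
$$\Omega=U^+(O)\cdot H(O)\vp^{\ep_1}H(O)\cdot\vp^\la U^-(O)\vp^{-\la}\subset\YY .$$
Such points are dense in $P$, so $g(P)\subset\YY$. At these points $B$ runs through a nonempty open set of the matrices whose reduction has rank one. Hence $g(P)$ contains a dense subset of $\Omega$. Finally, $\Omega$ is dense in $\YY$. Indeed, $U^+(O)H(O)\vp^\mu$ is dense in $\bG_\mu$, the big cell is dense in $K'$, and $\vp^\mu U^+(O)\vp^{-\mu}\subset U^+(O)$.
\end{proof}

\subsection{The fibres}
For $q\in P(R)$, let $\Gamma_q$ be the set of $\eta\in W(R)$ such that $\tau=1+\delta\eta$ is a unit. It is a commutative group under $\eta*\eta'=\eta+\eta'+\delta\eta\eta'$. Define $\eta\cdot q$ by keeping $Q$ and $C$, and substituting
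$$(x,y,u)\mapsto\Big(\tau_0x,\ \tau_0^{-1}y,\ \frac{u\tau}{[\tau_0]}\Big),\qquad u_+\mapsto u_+e_+(-\eta\tilde x),\qquad u_-\mapsto e_-\!\Big(\frac{\eta\tilde y}{\tau\vp^l}\Big)u_- .$$
This is an action. It fixes $\delta$ and sends $(\tilde x,\tilde y)$ to $(\tau\tilde x,\tau^{-1}\tilde y)$. By (\ref{g}), it preserves $g$.

\begin{lemma}\label{fibres}
If $q,q'\in P(R)$ and $g(q)=g(q')$, then $q'=\eta\cdot q$ for a unique $\eta\in\Gamma_q$.
\end{lemma}

\begin{proof}
The claim is that the map of affine schemes $\{(q,\eta)\}\to P\times_\YY P$ is an isomorphism. By \ref{facts}(i) and the valuative criterion for universal closedness, it suffices to treat fields and valuation rings.

Let $R$ be a field. Then $\delta\ne0$, and we can compare components in $U^+HU^-$. By (\ref{B}), the two points have the same $B$, hence the same $C$, $Q$ and $\delta$. If $z\ne0$, then $\delta$ is a unit, and by \ref{models} a unique $\tau\in W(R)^\times$ carries $(x,y,u)$ to $(x',y',u')$. If $z=0$, then $\delta=\vp e$. The level one parts of the $U^\pm$-components determine $\tilde x$ and $\tilde y$ modulo $\delta$. So $(x,y)=(x',y')$, and $\tau=u'/u\in1+\delta W(R)$ is the unique solution. In both cases $u'_\pm$ are then forced by (\ref{g}).

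Let $R$ be a valuation ring, and let $\eta$ be the solution over its fraction field. By symmetry it is enough to show that $\eta\in W(R)$. This is clear if $z=0$. Otherwise, the formula for $u'_+$ shows that $\eta\tilde x$ is integral. By (\ref{rel}), some entry of $C_0^{\otimes m}x$ divides $z^{N+m}$. Hence $[z]^{N+m}\eta\in W(R)$.

Put $I=W(R)$ if $\tau_0\in R$, and $I=[\tau_0]W(R)$ otherwise. Then $I$ contains $1$ and $\tau=[\tau_0]u'/u$, so it contains $\delta\eta$. The identity $\vp e\eta=\delta\eta-[z]\eta$ shows that $[z]^{i+1}\eta\in I$ implies $[z]^i\eta\in I$. Therefore $\eta\in I$. Suppose $\tau_0\notin R$. Then $\tau_0=1+z\eta_0$ with $\eta_0\in\tau_0R$, which forces $z$ to be a unit. By (\ref{rel}), $x$ then has a unit entry, and $x'=\tau_0x$ is not integral. This is a contradiction, so $I=W(R)$.
\end{proof}

\subsection{The Jacobian}
We differentiate in the variables $\xi_i$ only, and write $\vol=d\xi_1\cdots d\xi_r$. The subgroup $\vp W\subset\Gamma_q$ does not move the image of $q$ in $S$. Let $\partial$ be the derivative of its action with respect to $\eta$ at $\eta=0$. This is a vector field over $A[1/\vp]$ which kills $g$. It satisfies $\partial u=\delta u$, and its level one component along $u_+$ is $-\tilde x$. By Lemma \ref{regular}, there is a $1$-form $\phi$ over $A[1/\vp]$ with $\phi(\partial)=1$.

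\begin{lemma}\label{jac}
The $r\times r$ matrix $D=(\phi,\,g^{-1}dg)$ is invertible over $A[1/\vp]$. Its determinant is a power of $\vp$ times a unit of $A$.
\end{lemma}

\begin{proof}
Let $\omega$ be the invariant volume form of $G$. On $U^+HU^-$ it is $\pm\det(h)^{-n-1}$ times the product of the invariant forms of the three factors, where $h$ is the $H$-component. For $h=\vp B^{-1}$, the form on $H$ is $\pm\det(B)^{-n}\prod dB_{ij}$, and $dB=\vp\,dC$. The quantities $\tilde x,\tilde y,\delta$ depend only on $C$ and $u$. Writing $\doteq$ for equality up to a unit of $A[1/\vp]$, we find
$$du\wedge g^*\omega\doteq\det(B)\vol\doteq\delta\vol .$$
Contract with $\partial$ and cancel $\delta$. This gives $g^*\omega\doteq\iota_\partial\vol$, and so $\phi\wedge g^*\omega\doteq\vol$. The last assertion holds because $A/\vp$ is a domain.
\end{proof}

We need Hensel's lemma in the following form.

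\begin{lemma}\label{hensel}
Let $\Phi$ be an $r$-tuple in $\vp^{-a}W(R)\langle\xi_1,\dots,\xi_r\rangle$ and let $q\in W(R)^r$. Suppose the Jacobian matrix $\Phi'(q)$ has an inverse with entries in $\vp^{-a}W(R)$. Let $b>5a$, and let $\Lambda$ be a lattice with $\vp^{b+a}W(R)^r\subset\Lambda\subset\vp^{b-a}W(R)^r$. Then $\Phi$ maps $q+\Lambda$ bijectively onto $\Phi(q)+\Phi'(q)\Lambda$.
\end{lemma}

\begin{proof}
Write $\Phi'(q)^{-1}(\Phi(q+v)-\Phi(q))=v+\psi(v)$. If $v,v'\in\Lambda$ and $v-v'\in\vp^i\Lambda$, then $\psi(v)-\psi(v')\in\vp^{2b-4a+i}W(R)^r\subset\vp^{i+1}\Lambda$. So $\psi$ is a contraction of $\Lambda$.
\end{proof}

\subsection{Passage to finite level}\label{balls}
Write $D$ in a basis of the Lie lattice of $K'$. For $q\in P(R)$ put
$$\Lambda_q=D(q)^{-1}(\vp^bW^r),\qquad\BB_q=q+\Lambda_q .$$
For $b$ large, independently of $R$ and $q$, the following hold.
\begin{enumerate}
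\item[(a)] The map $q'\mapsto(\phi_q(q'-q),\,g(q'))$ is a bijection $\BB_q\to\vp^bW\times g(q)K'_b$.
\item[(b)] The fibres of $g$ on $\BB_q$ are the orbits of $\vp^bW$.
\item[(c)] For $\eta\in\Gamma_q$, we have $\eta\cdot\BB_q=\eta\cdot q+J\Lambda_q$ for some $J\in GL_r(W(R))$.
\end{enumerate}

For (a), choose \'etale coordinates at $1$ on the $O$-model of $G$ defining $K'$. They identify $K'_b$ with $(\vp^bW)^{r-1}$ for all $b\ge1$. Apply Lemma \ref{hensel} to $\phi_q(q'-q)$ together with the coordinates of $g(q)^{-1}g(q')$, an element which lies in $K'_1$ when $b$ is large. The Jacobian at $q$ is $D(q)$. The denominators are bounded independently of $q$, by Lemmas \ref{regular} and \ref{jac}.

For (b), let $q'\in\BB_q$ and $\eta\in\vp^bW$. Then $\eta\cdot q'-q'\equiv\eta\,\partial(q)$ modulo $\vp^{2b-a'}$, for a constant $a'$. Since $D\partial=(1,0)$, the point $\eta\cdot q'$ lies in $\BB_q$. Lemma \ref{hensel} in one variable shows that $\eta\mapsto\phi_q(\eta\cdot q'-q')$ is a bijection of $\vp^bW$. Now use (a).

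For (c), note that $q'\mapsto\eta\cdot q'$ is given by integral power series in the $\xi_i$. It fixes $C$, multiplies $u$ by a unit depending on $C$, and translates $u_\pm$ by elements depending on $C$ and $u$. Its Jacobian $J$ is therefore invertible, and Lemma \ref{hensel} applies.

Fix such a $b$, and then fix $j$ with $\vp^jW^r\subset\Lambda_q$ for all $q$. By (a), $g$ induces a dominant map of irreducible varieties
$$f:P_j=S\times W_j^r\longrightarrow\YY_b .$$

\begin{lemma}\label{basechange}
Let $T$ be an affine variety, and let $T\to\YY_b$ be a map which lifts to $q:T\to P$. Then $T\times_{\YY_b}P_j\to T$ is stably smooth, and its relative dimension is independent of $T$ and $q$.
\end{lemma}

\begin{proof}
Let $T'\subset T\times W_b$ be the open set $1+z\eta_0\ne0$. Represent its points by sums $\eta=\sum_{i<b}[\eta_i]\vp^i$. These sums represent the cosets of $\vp^bW$ in $\Gamma_{q'}$, for every $q'\in\BB_q$. So (a), (b) and Lemma \ref{fibres} show that
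$$T'\times_T\BB_q\longrightarrow T\times_{\YY_b}P,\qquad(\eta,q')\mapsto\eta\cdot q' ,$$
is an isomorphism. By (c), it identifies $T\times_{\YY_b}P_j$ with the $T'$-scheme $\ul{J\Lambda_q/\vp^jW^r}$. This is stably smooth over $T'$ by Lemma \ref{lattice}. Its relative dimension depends only on $b$, $j$ and the valuation of $\det D(q)$, which is constant by Lemma \ref{jac}.
\end{proof}

\subsection{The proof of Theorem \ref{main}}
Taking $T$ to be a point in Lemma \ref{basechange}, we see that all nonempty fibres of $f$ have the same dimension. Since $\YY_b$ is normal, $f$ is universally open by Chevalley's criterion \cite[14.4.4]{EGA}. So $f$ is a $v$-cover of an open set containing $1$. Let $T$ be an affine neighbourhood of $1$ in this set. We show that, after shrinking, $T$ lifts to $P$.

The group $K'_b$ is filtered with quotients $\mathbb G_a$, so $T$ lifts to $\YY$. Put $\mathcal T=T\times_\YY P$. The map $P\to P_j$ has a section, so by \ref{balls}(a) the map $\mathcal T\to T$ has sections $v$-locally. By Lemma \ref{fibres}, $\delta$ descends to $T$, and $\mathcal T$ is a $v$-torsor under the corresponding group $\Gamma$.

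The quotient $\Gamma/\vp W$ is the group of matrices
$$\begin{pmatrix}1+z\eta_0&\eta_0\\0&1\end{pmatrix},\qquad1+z\eta_0\text{ invertible}.$$
These are the automorphisms of $\mathcal Of_1\oplus\mathcal Of_2$ which preserve the second coordinate and the vector $f_1-zf_2$. By \ref{facts}(ii), a torsor under this group gives an extension of vector bundles $0\to\mathcal L\to\mathcal E\to\mathcal O\to0$ on $T$, with a section $\sigma$ of $\mathcal E$. Its trivializations are the lifts $f_2$ of $1$ for which $\sigma+zf_2$ generates $\mathcal L$. They form an open subset of an affine line bundle which meets every fibre. So a trivialization exists after shrinking $T$. The subgroup $\vp W\subset\Gamma$ is filtered with quotients $\mathbb G_a$, and $H^1_v(T,\mathcal O)=0$. Hence $\mathcal T$ has a section.

By Lemma \ref{basechange}, $f$ is stably smooth over $T$. Thus a neighbourhood of the origin in $P_j$ is stably smooth over $\bG_\mu$ and smooth over $Z$. The origin maps to $\vp^\la$ and to $0$. \qed

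\medskip
Theorem A now follows from \ref{list}, Lemma \ref{minimal} and Theorem \ref{main}.

\section{The smooth locus}

\subsection{}\label{ic} Fix a prime $\ell\ne p$. The stalk at $\vp^\la$ of the $\ell$-adic intersection complex of $\bG_\mu$ has total dimension equal to the multiplicity of $\la$ in the irreducible representation of the dual group with highest weight $\mu$; see \cite{L83} and \cite[Section 2]{Zhu}. The smooth locus is open and $K$-stable, so Corollary B is a consequence of the following.

\begin{proposition}\label{smooth}
A minimal degeneration is smooth exactly in the three cases listed in Corollary B.
\end{proposition}

\begin{proof}
The Kleinian singularity $xy=z^N$, the minimal singularity of type $C_n$, and $cg_2$ are quotients of an affine space by $\boldsymbol\mu_N$, $\boldsymbol\mu_2$ and $\boldsymbol\mu_3$, acting freely outside the origin. (For $C_n$, use Theorem \ref{main} with $l=0$.) The $p$-part of the group does not change the perfection. If the prime-to-$p$ part is nontrivial, the quotient has a normal cover whose branch locus is nonempty and of codimension at least $2$. This persists under smooth pullback, so purity of the branch locus excludes smoothness.

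In the other cases the weight multiplicity exceeds $1$ \cite[Section 6]{MOV}, except for the minimal singularity of type $G_2$. That one is the cone over a fivefold of degree $18$. If it were smooth, the punctured cone would have the $\mathbb F_\ell$-cohomology of a sphere. By the Gysin sequence, $\ell$ would then not divide the degree. But we may take $\ell\in\{2,3\}$.
\end{proof}

\section{Singularities which determine the local field}

\subsection{} A \emph{small modification} of a normal irreducible variety $V$ is a projective birational map $V'\to V$, with $V'$ normal and irreducible, whose exceptional locus has codimension at least $2$ in $V'$. We recover $O/\vp^d$ from the fibres of such maps.

\begin{lemma}\label{two}
Let $V_1,V_2,V_3$ be small modifications of $V$ whose fibres over a point $v$ have positive dimension. Suppose that $V_1$ is rationally smooth, and that its fibre over $v$ has second Betti number $1$. Then two of the three modifications are isomorphic over an \'etale neighbourhood of $v$.
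\end{lemma}

\begin{proof}
Let $V^\circ\subset V$ be the largest open set over which all three are isomorphisms. Its complement in each $V_i$ has codimension at least $2$. Let $A_i$ be a relatively ample line bundle on $V_i$. Over the strict henselization at $v$, rational smoothness and proper base change give
$$H^2(V^\circ,\mathbb Q_\ell(1))=H^2(V_1,\mathbb Q_\ell(1))=\mathbb Q_\ell\,c_1(A_1).$$
So, after an \'etale localization, $c_1(A_i)=a_ic_1(A_1)$ on $V^\circ$.

Let $\tilde V$ be a smooth alteration \cite{dJ} of the closure of $V^\circ$ in $V_1\times_VV_2\times_VV_3$. On $\tilde V$ we obtain numerical equivalences $A_i\equiv a_iA_1+E_i$ over $V$, where the divisors $E_i$ lie over $V\setminus V^\circ$. These are linear equations with rational coefficients in the $a_i$ and the coefficients of the $E_i$. So we may take a rational solution. Comparing the signs of $1,a_2,a_3$, we find $i\ne j$ with
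$$A_j\equiv aA_i+E,\qquad a\ge0,$$
where $E$ is exceptional over both $V_i$ and $V_j$.

Now $E$ is nef over $V_i$, and $-E$ is nef over $V_j$. The negativity lemma \cite[Lemma 3.39]{KM}, applied to the Stein factorizations of finite type models, gives $E=0$. Then $a>0$, because the fibre of $V_j$ contains a curve. Thus $\tilde V\to V_i$ and $\tilde V\to V_j$ contract the same curves. The closure of $V^\circ$ in $V_i\times_VV_j$ is therefore finite and birational over both factors, and so is isomorphic to both.
\end{proof}

\subsection{Two small modifications}
Let $X=\bG_{(d,0,-d)}$ and $L_0=O^3$. The points of $X$ are the lattices $L$ with the same volume as $L_0$ such that $L_0/(L\cap L_0)$ has length at most $d$. Let $X^-=\bG_{(d,0,0)}$ and $X^+=\bG_{(0,0,-d)}$ be the Schubert varieties for $GL_3$ of lattices $L^-\subset L_0$ and $L^+\supset L_0$ of colength $d$. Put
$$\tilde X^-=\{(L^-,L):L^-\subset L\},\qquad\tilde X^+=\{(L^+,L):L\subset L^+\}.$$
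Each of these is \'etale locally $X^-\times X^+$. So it is normal and irreducible. It is also rationally smooth, by \ref{ic}, since the weights of a symmetric power have multiplicity one.

Consider the locus in $X$ where $L_0/(L\cap L_0)$ has length $d-i$. It has dimension at most $4(d-i)$, and the fibres of $\tilde X^\pm$ over it have dimension $2i$. For $i=0$ they are single points. Since $\dim X=4d$, both $\tilde X^\pm\to X$ are small modifications. Their fibres over $L_0$ are $X^\pm$. These have second Betti number $1$, because exactly one of their Iwahori cells is a curve.

\subsection{}\label{plane}
The open orbit of $X^+$ is the set of points of the projective plane over $O/\vp^d$, through $L^+\mapsto\vp^dL^+/\vp^dL_0$. The open orbit of $X^-$ is the set of its lines, through $L^-\mapsto L^-/\vp^dL_0$. Let $\mathcal I\subset X^-\times X^+$ be the fibre over $L_0$ of the closure of $\GG_{(d,0,-d)}$ in $\tilde X^-\times_X\tilde X^+$.

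\emph{On the open orbits, $\mathcal I$ is the incidence relation.} Indeed, the closed condition $\vp^dL^+\subset L^-$ holds over $\GG_{(d,0,-d)}$, and hence on $\mathcal I$. Conversely, in a suitable basis of $L_0$ an incident pair is
$$L^-=\langle\vp^d\ep_1,\ep_2,\ep_3\rangle,\qquad L^+=\langle\ep_1,\ep_2,\vp^{-d}\ep_3\rangle .$$
For $a\ne0$, the lattice $L(a)=\langle\ep_1+[a]\vp^{-d}\ep_3,\ep_2,\ep_3\rangle$ lies in $\GG_{(d,0,-d)}$. It satisfies $L(a)\cap L_0=L^-$ and $L(a)+L_0=L^+$. Since $L(0)=L_0$, the pair lies in $\mathcal I$.

In particular, $\mathcal I$ is not the graph of a map. So $\tilde X^-$ and $\tilde X^+$ are not isomorphic over any pointed variety smooth over $(X,L_0)$.

\subsection{The proof of Theorem C}
Let $X'$ be the variety $X$ formed over $O'$, and let $(V,v)$ map smoothly to both $(X,L_0)$ and $(X',L'_0)$. We may assume $V$ irreducible. Pull back the four small modifications to $V$. By Lemma \ref{two} and \ref{plane}, the unordered pairs $\{\tilde X^\pm\}$ and $\{\tilde X'^\pm\}$ agree over an \'etale neighbourhood of $v$. Closures commute with smooth pullback. Taking fibres at $v$, we obtain
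$$(X^-,X^+,\mathcal I)\simeq(X'^-,X'^+,\mathcal I'),$$
after applying duality of lattices to $X'$ if necessary.

The only minimal degeneration of $(d,0,0)$ is $(d-1,1,0)$, and by Theorem A its singularity is $xy=z^d$. As $d$ is not a power of $p$, Proposition \ref{smooth} shows that the open orbit of $X^-$ is its smooth locus. The same holds for $X^+$. So the isomorphism preserves the open orbits. By \ref{plane}, the projective planes over $O/\vp^d$ and $O'/\vp'^d$ are isomorphic as incidence structures.

Such a plane determines its ring \cite{Kl}, as follows. Two points are distinct modulo $\vp$ exactly when a unique line joins them, and dually for lines. Hence the isomorphism preserves projective frames, and we may assume that it preserves the standard one. The usual ruler constructions of sum and product on a coordinate axis use only joins of points, and intersections of lines, that are distinct modulo $\vp$. So the induced bijection $O/\vp^d\to O'/\vp'^d$ is a ring isomorphism. \qed

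\end{document}
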